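\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bmin}{b_{\min}}
\newcommand{\bmax}{b_{\max}}

\begin{document}
\title[Semi-free circle actions with arbitrary $b_2$]{Semi-free Hamiltonian circle actions on 6 dimensional symplectic manifolds with arbitrary second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a circle act in a semi-free Hamiltonian way on a closed symplectic 6-manifold, and let every fixed component be a point or a surface. Hui Li listed the fixed point data of such actions when $\dim H^2(M)<3$. We give the list with no assumption on $H^2(M)$, and we realize every entry. The proof rests on a combinatorial description of all the ways in which the reduced spaces can evolve. This description also determines the equivariant Chern classes, the even equivariant cohomology and, for simply connected manifolds, the diffeomorphism type.
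\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ is a closed connected symplectic 6-manifold with a nontrivial semi-free Hamiltonian circle action, and every fixed component is a point or a surface. The moment map is $\phi$. A fixed component other than the minimum and the maximum is called \emph{interior}. It is a point of index 2, a point of index 4, or a surface of index 2.

Tolman and Weitsman [TW1] treated actions with isolated fixed points. Under the assumption $\dim H^2(M)<3$, Li listed the possible fixed point data in [L1] and constructed the manifolds in [L2]. For larger $H^2(M)$ the known results are partial. When there are no isolated fixed points, Cho, Hwang and Suh [CHS] showed that the number of fixed surfaces of positive genus is $0,1,3$ or $4$. Cho [C] classified the monotone case. Gonzalez [Go] and Kessler and Wardenski [KW1, KW2] studied when fixed point data determine the manifold. Here we find which data occur in general.

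\begin{example}
Let the circle act on $\CP^3$ with weights $(1,1,0,0)$. Blow up $p$ disjoint lines, each joining the two fixed lines. The action stays semi-free and acquires $p$ points of index 2 and $p$ points of index 4. So $\dim H^2(M)$ is unbounded.
\end{example}

\begin{definition}
The \textbf{fixed point data} of $M$ are the diffeomorphism types and indices of the fixed components, together with the first Chern numbers $\bmin$, $\bmax$ of the normal bundles of the extrema which are surfaces. We write $p$ and $q$ for the numbers of isolated points of index 2 and 4, and $s$ for the number of interior fixed surfaces.
\end{definition}

This is the definition in [L1], with $\bmax$ added.

\begin{theorem}\label{list}
Up to reversing the action, the fixed point data of $M$ satisfy at least one of the following descriptions. Conversely, all data satisfying one of them occur.
\begin{enumerate}
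\item[(I)] Both extrema are points, $p=q$, and all fixed surfaces are spheres. Either $s=2$, or $(p,s)=(0,1)$, or $(p,s)=(3,0)$.
\item[(II)] The minimum is a point and the maximum is a sphere, $p=q+1$, $s\ge1$, and all fixed surfaces are spheres. If $s=1$ or $q=0$, then $\bmax\equiv p \pmod 2$.
\item[(III)] The extrema are surfaces of the same genus $g$, $p=q$, and one of the following holds.
\begin{enumerate}
\item[(a)] $g=0$, $s=0$, and $\bmin=\bmax=2-p$.
\item[(b)] $g=0$, $s=1$, and the interior surface is a sphere. Either $-p\le\bmin\le-1$, or $\bmin=0$ and $\bmax\equiv p\pmod 2$.
\item[(c)] $s\ge2$, two interior surfaces have genus $g$, and the others are spheres. If $p=0$, then $\bmin\equiv\bmax\pmod2$.
\item[(d)] $s\ge1$, one interior surface has genus $g_1\ge2g-1$, and the others are spheres. The integer $\delta=-\bmin-\bmax-2(1+g_1-2g)$ satisfies
\[
1+\frac{\delta}{2}-p\ \le\ s\ \le\ 2+2^{p-1}(\delta-2),
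\]
and $\delta\ge p$ if $s=1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
The number $\dim H^2(M)$ is $p+s$ in (I) and (II), and $p+s+1$ in (III). The entries with $\dim H^2(M)<3$ are the six types of [L1]. The theorem also extends the count of [CHS] to actions with isolated fixed points. One cannot allow 4 dimensional fixed components in such a list, since $X\times S^2$ would be an example for every closed symplectic 4-manifold $X$.
\end{remark}

Theorem \ref{list} follows from a finer result. In Section 2 we define a \emph{diagram}. It is a piecewise linear path, subject to explicit rules, which records the classes of the reduced symplectic forms. From it one reads the levels and the order of the fixed components, their areas, their classes in the reduced spaces, and their normal bundles.

\begin{theorem}\label{diag}
After an arbitrarily small perturbation of $\omega$ through invariant symplectic forms, $M$ has a diagram. Every diagram is the diagram of some $M$.
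\end{theorem}

The main point is that the least area of a fiber class of the reduced space is a concave function of the level, whose slope goes from $1$ to $-1$. Let $g$ be the genus of the minimum, with $g=0$ if it is a point.

\begin{theorem}\label{coh}
The diagram determines $H^{\mathrm{even}}_{S^1}(M;\Z)$, its restriction to the fixed point set, and the equivariant Chern classes. If $g=0$, it determines the whole ring $H^*_{S^1}(M;\Z)$.
\end{theorem}

\begin{corollary}\label{diffeo}
If $g=0$, the diagram determines the diffeomorphism type of $M$.
\end{corollary}

The list cannot be produced by K\"ahler examples alone.

\begin{proposition}\label{nk}
In case {\rm(IIId)}, let $g_1\ge1$, $p\ge3$, $\delta\ge3$ and $s=2+2^{p-1}(\delta-2)$. Then no manifold with these data has an invariant complex structure tamed by $\omega$.
\end{proposition}

We do not classify the manifolds up to equivariant symplectomorphism. For $g>0$ the diagram is not enough for that purpose, as the next statement shows. For $g=0$ we leave the question open.

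\begin{proposition}\label{inf}
For every $g\ge1$ there are infinitely many manifolds with the same diagram, no two of which are equivariantly symplectomorphic.
\end{proposition}

Several ideas come from earlier work. The fiber area is followed in [CHS] when all reduced spaces are sphere bundles. McDuff [M4] follows Cremona changes of basis along the moment map. Reduced bases are studied in [LL] and [KK], and the first part of Lemma \ref{surf} is close to arguments in [KK] and [Z]. The gluing of local pieces is the method of [L2] and [CHS]. Proposition \ref{inf} combines regluing, as in [KW1], with an analogue of the paintings of Karshon and Tolman [KT].

\section{Diagrams and proof of Theorem \ref{diag}}

\subsection{Frames}
In a 4-manifold we identify $H_2$ with $H^2$. The \emph{area} of a class is its product with the symplectic class.

Let $Y$ be obtained by $n\ge0$ successive blow-ups from a holomorphic $\CP^1$ bundle over a curve of genus $g$. Let $\epsilon\in\{0,1\}$ be the parity of the self-intersections of the sections of the bundle. Let $F$ be the fiber class and $E_1,\dots,E_n$ the total exceptional classes. Let $S$ be the rational class with $S\cdot F=1$ and $S^2=S\cdot E_i=0$. Then $S+\frac\epsilon2F,F,E_1,\dots,E_n$ is an integral basis of $H^2(Y)$, and
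\[
c_1=2S+(2-2g)F-\textstyle\sum E_i .
\]
A \emph{frame} of a symplectic 4-manifold $(X,\omega)$ is the pull-back of $(S,F,E_i)$ by a diffeomorphism $X\to Y$ under which $\omega$ is deformation equivalent to a K\"ahler form. In a frame we write
\[
[\omega]=wS+hF-\textstyle\sum d_iE_i ,
\]
so $w,h,d_i$ are the areas of $F,S,E_i$. They satisfy
\begin{equation}\label{pos}
w>0,\qquad d_i>0,\qquad 2wh>\textstyle\sum d_i^2,\qquad h>w/2\ \text{ if } g=0,\ \epsilon=1 .
\end{equation}
The \emph{wall classes} of the frame are
\begin{gather*}
E_j-E_{j+1},\qquad F-2E_1\ \ (n\ge1),\\
S-F\ \ (g=0,\ \epsilon=0),\qquad S-\tfrac12F-E_1\ \ (g=0,\ \epsilon=1,\ n\ge1).
\end{gather*}
The frame is \emph{reduced} if all wall classes have nonnegative area.

For each wall class $R$ there is another frame, in which the corresponding wall class is $-R$. If $R^2=-2$, it is given by the reflection $A\mapsto A+(A\cdot R)R$. This amounts to relabelling two points, or to using the other ruling of $\CP^1\times\CP^1$ or of $\CP^2\#2\overline{\CP^2}$. If $R=F-2E_1$, it is given by the elementary transformation $E_1\mapsto F-E_1$, $S\mapsto S+\frac12F-E_1$, which changes $\epsilon$.

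We use three known facts.
\begin{enumerate}
\item[(F1)] Any numbers $w,h,d_i$ which satisfy \eqref{pos} and give the wall classes nonnegative area come from a framed symplectic manifold. Two framed manifolds with the same $g,\epsilon,w,h,d_i$ are symplectomorphic by a map preserving the frames. See [LL], [KK], [M3].
\item[(F2)] Let $b_2^+(X)=1$, and let a connected surface $Z$ be symplectic for some form on $X$. If $\omega$ is deformation equivalent to that form and gives $Z$ positive area, then $Z$ is isotopic to an $\omega$-symplectic surface. See [DL, Theorem 2.13] and [DLW].
\item[(F3)] For every tame almost complex structure, $E_i$ and $F-E_i$ are represented by stable holomorphic curves of genus 0, and $F$ is represented by one through any given point. A frame extends to a symplectic blow-up. It descends when a symplectic sphere in the class $E_n$ is blown down. See [M2], [MS].
\end{enumerate}

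\begin{lemma}\label{surf}
Let $X$ have a reduced frame. Let $Z=kS+\mu F-\sum m_iE_i$ be the class of a connected embedded symplectic surface of genus $g_Z$. Then $k\ge0$. If $k\le2$, then $Z$ is one of the following.
\begin{enumerate}
\item[(S1)] $F-\sum_{i\in I}E_i$, with $g_Z=0$.
\item[(S2)] $E_j-\sum_{i\in I}E_i$, where $i>j$ for all $i\in I$, with $g_Z=0$.
\item[(S3)] A \emph{section} $S+\mu F-\sum_{i\in I}E_i$, with $g_Z=g$.
\item[(S4)] A \emph{bisection} $2S+\mu F-\sum m_iE_i$, with $m_i\in\{0,1,2\}$ and
\[
g_Z=\mu+2g-1-T\ge\max(0,2g-1),\qquad T=\#\{i: m_i=2\}.
\]
\end{enumerate}
Conversely, every integral class of positive area in this list is represented by a connected embedded symplectic surface.
\end{lemma}

\begin{proof}
Choose a tame $J$ which makes the surface holomorphic and is generic away from it. Take a stable curve in the class $F$ through a generic point. The simple curve $C$ underlying a component through that point has $c_1(C)\ge2$. Hence $C^2\ge0$ by adjunction, and $C$ meets every $J$-curve nonnegatively. Write $C=k'S+\mu'F-\sum m_i'E_i$. By (F3), $k'\ge0$ and $m_i'\ge0$.

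We claim that $\omega(C)\ge w$. If $g>0$, then $k'=0$ because $C$ is a sphere. Then $C^2\ge0$ makes $C$ a positive multiple of $F$. If $g=0$, then $c_1(C)\ge2$ reads $\sum m_i'\le2(k'+\mu'-1)$. For $\epsilon=0$, the inequalities $h\ge w$ and $d_i\le w/2$ give
\[
\omega(C)\ge k'w+\mu'w-w(k'+\mu'-1)=w .
\]
For $\epsilon=1$, put $d_1=0$ if $n=0$. The inequality $h\ge w/2+d_1$ gives
\[
\omega(C)\ge(k'/2+\mu')(w-2d_1)+2d_1\ge w .
\]
Here the integer $k'/2+\mu'=C\cdot(S+\frac12F)$ is positive, because both classes lie in the closed forward cone and the second has positive square. This proves the claim.

So $C$ is the whole stable curve, and $F$ meets every $J$-curve nonnegatively. In particular $k\ge0$. All components of the stable curves in the classes $E_i$ and $F-E_i$ are then orthogonal to $F$. If $k>0$, our surface is not among them, so $0\le m_i\le k$.

Put $T=\sum m_i(m_i-1)/2$. The adjunction formula is
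\[
g_Z=1+(k-1)\mu+k(g-1)-T .
\]
For $k=1,2$ this gives (S3) and (S4). The bound $g_Z\ge2g-1$ is Kneser's inequality for a map of degree 2 onto a surface of genus $g$. Let $k=0$. Since $0<d_i\le w/2$, we have $-m_id_i\le \frac w4m_i(m_i-1)$. Therefore
\[
0<\omega(Z)\le(\mu+T/2)w=(1-g_Z-T/2)w .
\]
So $g_Z=0$ and $T\le1$. If $T=0$ we get (S1). If $T=1$, then $\mu=0$, and positivity of the area gives (S2).

For the converse, by (F2) it suffices to find a smooth connected complex curve of the given class in some $Y$ with the given $g,\epsilon,n$. For (S1) and (S2), blow up points on a fiber or on an exceptional curve. For (S3), blow up points on a section of a bundle $\mathbb P(L\oplus\mathcal O)$. For (S4), take a connected double cover $\pi$ of genus $g_Z$ of the base, and a line bundle $L$ on the cover. The cover embeds as a bisection in $\mathbb P(\pi_*L)$, and both parities occur as $\deg L$ varies. Blowing up a point off the curve gives $m_i=0$, and blowing up a point on it gives $m_i=1$. An elementary transformation turns $m_i=0$ into $m_i=2$. Finally, $\mu$ is determined by adjunction.
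\end{proof}

\subsection{Diagrams}
Let $(M_t,\omega_t)$ be the reduced space at level $t$, and let $e$ be the Euler class of the circle bundle over it. We use the signs of [L1], so that
\[
\frac{d}{dt}[\omega_t]=-e .
\]
We recall from [GS] and [M1] what happens at an interior level with one fixed component. At a point of index 2 the reduced space is blown up, and the exceptional class is added to $e$. A point of index 4 is the reverse process. At a surface $Z$ the reduced space is unchanged, $Z$ is symplectic in it, and $Z$ is added to $e$. In each case $[\omega_t]$ is continuous. The reduced space at the critical level is smooth and symplectic, and for an isolated point it is the blown down one.

For $\CP^2$ with lines of area $w$ we formally put $g=n=0$, $\epsilon=1$ and $h=w/2$. If $H$ is the class of a line, the one point blow-up has the frame $F=H-E$, $S=(H+E)/2$.

The \emph{drop} of a function's slope at $t$ is the left derivative minus the right derivative.

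\begin{definition}
A \textbf{diagram} of genus $g$ is an interval $[t_0,t_1]$ cut into finitely many subintervals. Each subinterval carries numbers $\epsilon,n$ and affine functions $w,h,d_1,\dots,d_n$. We require the following.
\begin{enumerate}
\item[(D1)] Each open subinterval is \emph{ruled} or \emph{planar}. Ruled means that \eqref{pos} holds and all wall classes have positive area. Planar means that $g=n=0$, $\epsilon=1$ and $w=2h>0$.
\item[(D2)] At both ends $n=0$ and $w=0$, with $w'(t_0)=1$ and $w'(t_1)=-1$. At a ruled end, $h>0$ and $2h'\equiv\epsilon\pmod2$.
\item[(D3)] At each cutting point the functions are continuous, and one of the moves below occurs. The inequalities in (D1) stay strict there, except for the one named in the move. The last three columns give the drops. The \emph{rate} $\rho>0$ is the speed at which the area of the named wall class decreases to $0$.
\end{enumerate}
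\begin{center}\small
\begin{tabular}{l|l|c|c|l}
move & what happens & $w'$ & $2h'$ & $d_i'$\\ \hline
birth & $d_{n+1}$ starts from $0$ with slope $1$ & $0$&$0$&$0$\\
death & $d_n$ reaches $0$ with slope $-1$ & $0$&$0$&$0$\\
opening & planar to ruled, $h=w/2$ & $1$&$-1$&\\
closing & ruled to planar, $h=w/2$ & $1$&$-1$&\\
exchange & wall $E_j-E_{j+1}$ & $0$&$0$& $-\rho$ for $j$, $\rho$ for $j+1$\\
flip & wall $F-2E_1$; $\epsilon$ changes & $0$&$\rho$& $\rho$ for $i=1$\\
twist, $\epsilon=0$ & wall $S-F$ & $\rho$&$-2\rho$&$0$\\
twist, $\epsilon=1$ & wall $S-\frac12F-E_1$ & $\rho$&$-\rho$& $\rho$ for $i=1$\\
surface (ruled) & integral class (S1)--(S4), area $>0$ & $k$&$2\mu$&$m_i$\\
surface (planar) & line or conic, of degree $k$ & $k$&$k$&
\end{tabular}
\end{center}
Drops which are not listed are $0$. The number $n$ changes only at births and deaths, and $\epsilon$ only at flips.
\end{definition}

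The table restates the above rules for crossing a critical level, and the four changes of frame. In particular the class $e=-(w'S+h'F-\sum d_i'E_i)$ is always integral. On a planar interval it is read as $-w'H$.

We say that $M$ \emph{has} a given diagram if its reduced spaces carry frames, or are $\CP^2$, in which the areas are the given functions and which are related by the given moves. Births and openings correspond to the points of index 2. Deaths and closings correspond to the points of index 4. Surface moves correspond to the interior fixed surfaces. Exchanges, flips and twists occur at regular levels. A planar end is an isolated extremum. A ruled end is a surface of genus $g$ and area $h$, and
\[
\bmin=-2h'(t_0),\qquad \bmax=2h'(t_1).
\]
We use these formulas at planar ends too, where they give $-1$.

Reversing $t$ takes diagrams to diagrams. Note also that
\begin{equation}\label{two}
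\text{all drops of $w'$ are nonnegative, and their sum is }2 .
\end{equation}

\subsection{Proof of Theorem \ref{diag}}
\emph{Perturbation.} Classes in $H^2_{S^1}(M;\mathbb R)$ near the class of $(\omega,\phi)$ are represented by nearby invariant symplectic forms with their moment maps. The critical values are linear functions of the class. For a fixed component $C$ of index 2, there is a class which vanishes below the level of $C$ and on the other components at that level, but not at the points of $C$ [K]. For a point of index 4 the same holds with ``above''. So we may assume that each critical level contains one component.

On a regular interval $[\omega_t]=a-te$. The class $a$ depends linearly on the equivariant class, and surjectively by [K]. Moreover, each interior critical value can be moved without changing $a$ on one adjacent interval. By avoiding countably many proper linear subspaces, we therefore arrange the following.
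\begin{enumerate}
\item[(G1)] At a regular level, the integral classes of area zero form a group of rank at most 1.
\item[(G2)] In the reduced space at an interior critical level, no nonzero integral class has area zero.
\end{enumerate}

\emph{From manifolds to diagrams.} Just above the minimum, $M_t$ is the projectivized normal bundle. If it is not $\CP^2$, it has a frame with $w=t-t_0$, with $h$ near the area of the minimum, and with $e=-S+\frac12\bmin F$; see [L1, Section 2.2]. All wall classes have positive area there.

Now increase $t$. Suppose that a wall class reaches area zero at a regular level. By (G1) it is the only one. We make the corresponding change of frame, after which all wall classes have positive area again. For a flip, note that when $w=2d_1$ the inequality for a twist reads $h\ge w$ in both parities. Only finitely many changes occur. Indeed, wall classes are integral of square $-2$ or $-4$, and only finitely many such classes are orthogonal to some point of a given compact subset of the positive cone. Near the extrema there are only finitely many such classes altogether.

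At a point of index 2 or at a surface, all inequalities are strict by (G2). A point of index 2 gives a birth or an opening. A surface has $k\ge0$ by Lemma \ref{surf}, and in $\CP^2$ it has positive degree.

At a point of index 4, an exceptional class $E$ reaches area zero. By (G2), every integral class of area zero is a multiple of $E$. The limit class has positive square and gives the wall classes nonnegative area. Since $E$ has a nonzero Gromov--Witten invariant, (F1) shows that the limit class violates \eqref{pos}. So $E=E_n$, or else $g=n=0$, $\epsilon=1$ and $E=S-\frac12F$. This is a death or a closing.

Just below the maximum, $M_t$ is $\CP^2$ or a sphere bundle over the maximum. In the second case the fiber class has square $0$, Chern number $2$ and positive area. So it is $F$, or it is $S$ and $g=\epsilon=0$. The latter is impossible, because $h>w$ while the limit of $[\omega_t]$ is not zero. Hence $w$ ends at $0$ with slope $-1$, and (D2) holds.

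All drops of $w'$ have been seen to be nonnegative, and their sum is 2. So every fixed surface has $k\le2$, and Lemma \ref{surf} applies. We have a diagram.

\emph{From diagrams to manifolds.} For each $c\in[t_0,t_1]$ we build a Hamiltonian $S^1$-manifold over a small neighborhood of $c$, with the prescribed reduced classes. At an end, take a ball in $\mathbb C^3$, or a disk bundle in a rank 2 bundle of the prescribed degree over a surface of genus $g$ and area $h$.

For interior $c$, (F1) gives a symplectic manifold $X$ with the class prescribed at $c$. At a birth or an opening we take the blown down manifold. Let $P\to X$ be the circle bundle whose Euler class is prescribed just below $c$. Give $P\times(c-\eta_0,c+\eta_0)$ the usual coupling form. If there is no fixed component at $c$, this is the required piece.

For a surface move, Lemma \ref{surf} gives a symplectic surface $Z\subset X$ in the prescribed class; in the planar case take a line or a conic. Cut symplectically at the level $c+\eta$, with $\eta\ll\eta_0$. The new maximum is a copy of $X$. Blow up equivariantly along $Z$ in this copy, with size $\eta$. This is possible for small $\eta$, because the size of a standard neighborhood of $Z$ is bounded below as $\eta\to0$. The action stays semi-free, nothing changes below $c$, and a fixed copy of $Z$ of index 2 appears at level $c$. Keep the part below $c+\eta$. For a birth or an opening, blow up a point in place of $Z$. For a death or a closing, reverse the action.

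Finitely many of these pieces cover $[t_0,t_1]$. Choose a regular level in the overlap of two consecutive pieces. By (F1), the two reduced spaces at that level are symplectomorphic by a map preserving the frames, hence the Euler classes. Such a map lifts to the circle bundles. By the equivariant coisotropic neighborhood theorem it extends to an isomorphism of neighborhoods of the level sets. Gluing by these isomorphisms gives $M$. \qed

\section{Proof of Theorem \ref{list}}

A small perturbation does not change the fixed point data. By Theorem \ref{diag}, it is therefore enough to work with diagrams. We start with some formulas and three lemmas.

Let $e_Z$ be the Euler class just below an interior surface $Z$. The number $c_1\cdot e$ goes from $\bmin-2+2g$ to $2-2g-\bmax$. It increases by 1 at each isolated interior point, and by $c_1\cdot Z$ at a surface. The number $e^2$ goes from $-\bmin$ to $-\bmax$. It changes by $-1$ at a point of index 2, by $1$ at a point of index 4, and by $2e_Z\cdot Z+Z^2$ at a surface. Hence
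\begin{align}
4-4g-\bmin-\bmax&=p+q+\textstyle\sum_Z(2-2g_Z+Z^2),\label{loc1}\\
\bmin-\bmax&=q-p+\textstyle\sum_Z(2e_Z\cdot Z+Z^2).\label{loc2}
\end{align}
If $g=0$ and the only interior surface $Z$ is a sphere, these become
\begin{equation}\label{one}
\bmin=1-p+e_Z\cdot Z,\qquad \bmax=1-q-e_Z\cdot Z-Z^2 .
\end{equation}

We write $A$ for the number of surfaces of type (S1), and $\rho_0$ for the sum of the rates of the flips. The number $T$ is that of the bisection, with $T=0$ if there is none. By \eqref{two} there is at most one bisection.

\begin{lemma}\label{growth}
Suppose that a diagram has $N$ births, no twist, and $s\ge1$. Let $\sigma$ be the number of interior surfaces not of type {\rm(S2)}, and put $u=2\sigma+2T+\rho_0-4$. Then $s-2\le2^{N-1}u$.
\end{lemma}

\begin{proof}
Let $L$ be the largest value of $n$. For $1\le j\le L$, let $\nu_j\ge1$ be the number of births of $d_j$. Let $B_j$ be the number of surfaces of the form $E_j-\sum_IE_i$. Let $\rho_j$ be the sum of the rates of the exchanges at $E_j-E_{j+1}$.

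Between a birth of $d_j$ and its next death, the slope of $d_j$ goes from $1$ to $-1$. Adding up the drops in the table, we get
\begin{equation}\label{bal}
2\nu_j+B_j+\rho_j\ \le\ \rho_{j-1}+\sigma+T+\textstyle\sum_{i<j}B_i .
\end{equation}
Put $u_j=2(\sigma+T-2+\sum_{i\le j}B_i)+\rho_j$, so that $u_0=u$. Then \eqref{bal} is equivalent to
\[
u_j\le2u_{j-1}-4(\nu_j-1)-\rho_j .
\]
Consequently $2(s-2)\le u_L\le2^Lu$. If $u\ge0$, we are done, since $L\le N$. If $u<0$, then $u_L\ge-2$ forces $L=0$ or $L=\nu_1=1$. In both cases $L=N$.
\end{proof}

On a ruled interval with $w'=0$, the slope $h'$ is an integer. There we let $z$ be the number of even slopes $d_i'$, and we put $\theta=h'+\epsilon \bmod 2$.

\begin{lemma}\label{start}
\begin{enumerate}
\item[(i)] If $w'=0$ and $z=0$ on one side of a twist, then $\theta=1$ on that side.
\item[(ii)] On a ruled interval with $w'=1$ which precedes all surface moves, every $d_i'$ is $0$ or $1$.
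\item[(iii)] Consider a ruled interval with $w'=0$ which precedes all surface moves. If the minimum is a point, then $z=0$ and $\theta=0$. If it is a surface, then $\bmin=-z$, and $\theta=1$ when $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{two} the twist has rate 1. So on the given side $h'=\pm1$ if $\epsilon=0$, and $h'-d_1'=\pm1$ if $\epsilon=1$.

(ii) New slopes are $1$, exchanges permute the slopes, and a flip replaces $d_1'$ by $1-d_1'$.

(iii) While $w'=0$, a flip replaces $d_1'$ by $-d_1'$, lowers $h'$ by $d_1'$, and changes $\epsilon$. So births, deaths, exchanges and flips preserve $z$, and they preserve $\theta$ if $z=0$.

If the minimum is a point, the slope $w'=0$ was reached by an opening. Right after it, $n=0$ and $h'=\epsilon=1$.

If the minimum is a surface, the slope $w'=0$ was reached by a twist of rate 1, and (i) gives the claim about $\theta$. By (ii) and the table, all $d_i'$ lie in $\{0,\pm1\}$ from then on. So $e^2=-(n-z)$. On the other hand $e^2=-\bmin-n$, by the computation which gave \eqref{loc2}.
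\end{proof}

Suppose that $g=0$, that $s=1$, and that $Z=S+\mu F-\sum_IE_i$ is a section just below which $w'=0$ and $z=0$. Modulo 2 we have $e_Z\cdot Z\equiv h'+|I|$ and $Z^2\equiv\epsilon+|I|$. So \eqref{one} gives
\begin{equation}\label{par}
\bmax\equiv1+q+\theta\pmod2 ,
\end{equation}
where $\theta$ is taken just below $Z$.

The next lemma provides almost all of our examples.

\begin{lemma}[Insertion]\label{ins}
In a diagram, choose $\ell\ge2$ fixed surfaces, where extremal surfaces are allowed. Suppose that the diagram is ruled at their levels and between them. Then there is a diagram whose fixed point data differ only as follows. The numbers $p$ and $q$ increase by $1$, and there are $\ell-2$ new interior spheres. The number $\bmin$ decreases by $1$ if the minimum was chosen, and $\bmax$ decreases by $1$ if the maximum was chosen.
\end{lemma}

\begin{proof}
Let $\tau_1<\dots<\tau_\ell$ be the chosen levels, and let $\eta>0$ be small. We add one function $d$, with class $E$. Each chosen interior class $Z$ is replaced by $Z-E$, so the slope of $d$ drops by 1 at its level.

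If $\tau_1$ is interior, let $d$ be born at $\tau_1-\eta$. Suppose instead that $\tau_1=t_0$. Let $d$ be born at $t_0+\eta$, and make a flip of rate 1 at $t_0+2\eta$. On $[t_0,t_0+2\eta]$ change $\epsilon$ and raise $2h'$ by 1, keeping $h(t_0+2\eta)$ fixed. In either case $d$ then has slope $0$.

For $1<j<\ell$, put a new sphere of class $E$ at $\tau_j-\eta$. It raises the slope of $d$ to 1, and the slope returns to 0 at $\tau_j$.

If $\tau_\ell$ is interior, then $d$ has slope $-1$ after $\tau_\ell$, and soon dies. If $\tau_\ell=t_1$, use the construction at $t_0$ in reverse: $d$ flips when $w=2d$, and then dies.

We have $d\le\ell\eta$ throughout. For small $\eta$, the function $d$ is smaller than the old $d_i$ except near their births and deaths. There we restore the order by exchanges. All other inequalities of the old diagram survive, and so does the positivity of the areas of the surfaces.
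\end{proof}

In the examples with $n=0$ below, ``$h$ large'' means that $h$ is large compared with $w$, with the slopes, and with the length of the remaining part of the diagram. Then all required inequalities hold on that part.

\subsection{Both extrema are points}
If there is no opening, the diagram is planar. By \eqref{two} it has one conic or two lines.

Otherwise there are one opening and one closing, and they use up the drop of $w'$. Between them $w'=0$, and all surfaces are spheres of type (S1) or (S2). Clearly $p=q$. The slope $2h'$ goes from $2$ to $-2$, so $2A+\rho_0=4$. Lemma \ref{growth}, with $u=0$, gives $s\le2$. If $s=0$, then \eqref{loc1} gives $p=3$.

Suppose that $s=1$. The number $z$ is $0$ at the opening and at the closing, and only the surface can change it. So all its coefficients $m_i$ are even, and its class is $F$. Thus $\rho_0=2$. Flips have even rate when $w'=0$, so there is exactly one flip. This contradicts $\epsilon=1$ at both the opening and the closing. We have proved that (I) is necessary.

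The planar diagrams realize $(p,s)=(0,1)$ and $(0,2)$. The diagonal action on $(\CP^1)^3$ realizes $(3,0)$. The sequence of moves opening, $F$, $F$, closing realizes $(1,2)$. Insertions along its two spheres give $(p,2)$ for all $p\ge1$.

\subsection{Exactly one extremum is a point}
Let the point be the minimum. Then $g=0$ and there is an opening. By \eqref{two}, exactly one other move lowers $w'$. It is a line, a section, or a twist of rate 1. So all surfaces are spheres, and $p=q+1$. If $q=0$, there are no births and hence no flips. Then $\epsilon=1$ throughout, and $\bmax$ is odd.

By Lemma \ref{start} (i) and (iii), a twist must be preceded by a surface. Hence $s\ge1$ in all cases. Let $s=1$, and let $Z$ be the surface.

If $Z$ is a line, then $e_Z\cdot Z=-1$. So \eqref{one} gives $p=1$, and this case was treated above.

If $Z$ is a section, Lemma \ref{start} (iii) and \eqref{par} give $\bmax\equiv1+q=p\pmod 2$.

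If there is a twist, then $Z$ has type (S1) or (S2) and occurs while $w'=0$. Since $z=0$ below $Z$, we have $z=-Z^2$ above it. Lemma \ref{start} (iii) for the reversed diagram gives $\bmax=Z^2$. Now \eqref{loc1} gives $\bmax=2-p$. So (II) is necessary.

For existence, make an opening. Afterwards $w$ is constant and $h'=1$, so we can wait until $h$ is large. Then add $s-1$ spheres of class $F$ and one section. The choice of the section makes $\bmax$ any odd number, with $q=0$. Now make $q$ insertions with $\ell=2$. If $s=1$, each uses the section and the maximum, and we get every $\bmax\equiv q+1$. If $s\ge2$, we may also use two interior spheres, so both parities occur for $q\ge1$.

\subsection{Both extrema are surfaces: necessity}
Both extrema have genus $g$, and $p=q$.

\emph{Suppose that there is a bisection}, of genus $g_1$. By \eqref{two} there is no twist, opening or closing. The other surfaces are spheres of type (S1) or (S2), and there are $p$ births. The total drop of $2h'$ is
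\[
-\bmin-\bmax=2\mu+2A+\rho_0,\qquad \mu=1+g_1-2g+T .
\]
Hence $\delta=2A+2T+\rho_0$. In Lemma \ref{growth} we have $\sigma=A+1$ and $u=\delta-2$. This gives the upper bound in (d).

Let $m\le p$ be the number of coefficients $m_i=1$ in the bisection. Its Chern number is $2(1+g_1-2g)+4-4g-m$. So \eqref{loc1} reads
\[
\delta=2p+2(s-1)-m+\textstyle\sum Z^2 ,
\]
where the sum is over the other $s-1$ surfaces. Their squares are at most $0$, which gives the lower bound in (d). If $s=1$, then $\delta=2p-m\ge p$.

\emph{Suppose that there is no bisection.} If $g>0$, only sections can lower $w'$, so there are exactly two of them. If $g=0$, all surfaces are spheres. If $p=0$, then $\epsilon$ is constant and $\bmin\equiv\bmax\pmod 2$. So (c) holds unless $g=0$ and $s\le1$. If $s=0$, then \eqref{loc1} and \eqref{loc2} give (a).

It remains to prove (b) when $g=0$ and $s=1$. The surface $Z$ does not lie in a planar interval, since with a closing and an opening that would violate \eqref{two}. After reversing the action if necessary, we are in one of three cases.

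(1) $Z$ is a section, and $w'=0$ just below it. By Lemma \ref{start} (iii), $\bmin=-z$ with $0\le z\le p$. If $z=0$, then $\theta=1$, and \eqref{par} gives $\bmax\equiv p$. So (b) holds.

(2) $Z$ has type (S1) or (S2), and $w'=0$ near it. Apply Lemma \ref{start} (iii) to the diagram and to its reverse. If $z>0$ on either side of $Z$, then $\bmin$ or $\bmax$ lies in $[-p,-1]$, and (b) holds up to reversal. Otherwise $Z=F$, and $\theta=1$ on both sides. This is impossible, because $F$ changes $h'$ by 1.

(3) $Z$ has type (S1) or (S2), and $w'=1$ near it. Then $Z$ is $F$ minus a sum of $l=-Z^2\le p$ classes of the form $E_i$ or $F-E_i$. By Lemma \ref{start} (ii), the area of each of these has slope $0$ or $1$ just below $Z$. Let $y\le l$ of them have slope 1. Then $e_Z\cdot Z=y-1$, and \eqref{one} gives
\[
\bmin=y-p,\qquad \bmax=2-p+l-y .
\]
If $y<p$, then $-p\le\bmin\le-1$. If $y=p$, then $\bmin=0$ and $\bmax=2-p$. So (b) holds.

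\subsection{Both extrema are surfaces: existence}
(a) These data are realized by Example 1.

(b) Start with $g=\epsilon=0$, $h=1$ and $w=t$. Make a twist at $t=1$. Wait until $h$ is large, and add a section $Z=S+\mu F$. This gives $p=0$, $\bmin=0$, and any even number $\bmax=2-2\mu$. An insertion with $\ell=2$ changes $(\bmin,\bmax)$ by any one of
\[
(-1,0),\qquad(0,-1),\qquad(-1,-1).
\]
Using the second change $p$ times gives $\bmin=0$ and every $\bmax\equiv p$. For $-p\le\bmin\le-1$, we use the minimum in exactly $-\bmin$ of the $p$ insertions. In one of these we are free to choose the first or the third change, which adjusts the parity of $\bmax$.

(c) Start with any $\bmin$ and with $h$ large. Add two sections and $s-2$ spheres of class $F$. This gives $p=0$ and every $\bmax\equiv\bmin$. For $p\ge1$, insert along the two sections, or along one section and the maximum.

(d) Start with any $\bmin$ and with $h$ large. Add the bisection $2S+(1+g_1-2g)F$ and $s_0-1$ spheres of class $F$. This gives $(p,s,\delta)=(0,s_0,2s_0-2)$. An insertion along $x\le2$ extremal and $y\le s$ interior surfaces, where $x+y\ge2$, has the effect
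\[
(p,s,\delta)\longmapsto(p+1,\ s+x+y-2,\ \delta+x).
\]
Since the initial $\bmin$ is arbitrary, we only need to reach every triple $(p,s,\delta)$ allowed in (d).

Suppose first that $\delta\ge2s-2$. Take $s_0=s$, and make $p$ insertions with $x+y=2$. The values of $x$ must add up to $\delta-2s+2$, which lies in $[0,2p]$. If $s\ge2$, each $x$ may be $0$, $1$ or $2$. If $s=1$, each $x$ may be $1$ or $2$, and this suffices because $\delta\ge p$.

Suppose next that $\delta<2s-2$. The conditions in (d) then force $s\ge2$, $\delta\ge2$ and $p\ge1$. Take $s_0=1+\lfloor\delta/2\rfloor$. One insertion with $x=\delta-2\lfloor\delta/2\rfloor$ gives the required $\delta$, and any number of interior surfaces from $s_0$ to $\delta$. Each further insertion with $x=0$ replaces $s-2$ by any integer from $s-2$ to $2(s-2)$. After $p$ insertions in all, we have every $s$ from $s_0$ to $2+2^{p-1}(\delta-2)$.

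This completes the proof of Theorem \ref{list}. \qed

\section{Proof of Theorem \ref{coh} and Corollary \ref{diffeo}}

We use integer coefficients. Since the action is semi-free, $\phi$ is equivariantly perfect over $\Z$ and restriction to the fixed point set is injective [K], [TW2]. The ring $H^*_{S^1}(M)$ is a free module over $H^*_{S^1}(pt)=\Z[\lambda]$, and $H^*(M)$ is its torsion free quotient by $\lambda$. We choose the sign of $\lambda$ so that the Kirwan map $\kappa$ sends it to $e$.

The negative and positive normal bundles of an interior surface $Z$ have Chern numbers $-e_Z\cdot Z$ and $(e_Z+Z)\cdot Z$; see [L1, Section 3]. So the diagram determines the equivariant normal bundles of all fixed components. It therefore determines the restrictions of the equivariant Chern classes.

Let $x\in H^2_{S^1}(M)$. Write $\alpha_C\lambda$ for its restriction to a point of a fixed component $C$. By perfection, the restriction of $x$ to the minimum and the integers $\alpha_C$ for the components of index 2 can be prescribed freely, and they determine $x$. We compute the other restrictions from them.

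Near the level of $C$, the class $x-\alpha_C\lambda$ descends to the orbit space. Hence on each side of that level, $\kappa(x)-\alpha_Ce$ is pulled back from one and the same class on the reduced space at the level of $C$. This class restricts on $C$ to $x|_C-\alpha_C\lambda$. At a point of index 4, the integer $\alpha_C$ is determined by the vanishing of $\kappa(x)-\alpha_Ce$ on the contracted sphere. At the maximum it is determined by the vanishing on a fiber or a line. Going up from the minimum, we thus compute $\kappa(x)$ and every $x|_C$ from the diagram.

For higher degrees, note that the pairing $(x,y)\mapsto\int_Mxy$ is perfect over $\Z[\lambda]$. Also, restriction to the fixed point set becomes an isomorphism after inverting $\lambda$, because the weights are $\pm1$. So a class $x$ on the fixed point set extends to $M$ if and only if
\[
\sum_C\int_C\frac{x\,y}{e_{S^1}(N_C)}\in\Z[\lambda]\qquad\text{for all } y\in H^*_{S^1}(M).
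\]
For homogeneous classes, this sum is an integer multiple of $\lambda^{(\deg x+\deg y-6)/2}$, and it is zero if $\deg x+\deg y$ is odd. If $\deg x$ is even and at least 4, only $y=1$ gives a condition. If $g=0$, then $H^1_{S^1}(M)=0$, so every class of odd degree at least 3 extends. This proves Theorem \ref{coh}.

If $g=0$, then $M$ is simply connected by [L3], and its homology is torsion free. By Wall [W] and Jupp [J], such a 6-manifold is determined up to diffeomorphism by $b_3$, the cubic form on $H^2$, $w_2$ and $p_1$. Theorem \ref{coh} determines all of these. This proves Corollary \ref{diffeo}. \qed

\section{Proof of Propositions \ref{nk} and \ref{inf}}

\begin{proof}[Proof of Proposition \ref{nk}]
Taming is an open condition, so we may assume that $M$ has a diagram. The surface $Z$ of genus $g_1$ is a bisection, since it is the only interior surface of positive genus. Equality holds in Lemma \ref{growth}, with $u>0$. The proof of that lemma shows that $L=p$ and $T=0$. It also shows that $\nu_j=1$ and $\rho_j=0$ for all $j\ge1$, and that each inequality \eqref{bal} is an equality.

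It follows that $Z$ has $m_1=\dots=m_p=1$. It also follows that each surface counted by $B_1$ has the class $Z'=E_1-E_2-\dots-E_p$. There is such a surface, because $2A+\rho_0=\delta\ge3$ gives $B_1=\rho_0+A-1\ge1$.

Both $Z$ and $Z'$ occur in the single interval on which $n=p$. In this interval the frame changes only by flips, and these preserve the conditions $Z\cdot E_i=1$. Therefore
\[
Z\cdot Z'=2-p<0 .
\]

Suppose that an invariant complex structure is tamed by $\omega$. The regular reduced spaces are quotients of open subsets of $M$ by $\mathbb C^*$, so they are complex surfaces. Near a point of an interior fixed surface, choose holomorphic coordinates $(x,y,v)$ of weights $(1,-1,0)$. Then $(xy,v)$ are coordinates on the quotients on both sides, and the surface corresponds to $xy=0$. So the reduced spaces over our interval are all the same complex surface, and $Z,Z'$ are irreducible curves in it. They are distinct, since their genera differ. This contradicts $Z\cdot Z'<0$.
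\end{proof}

\begin{proof}[Proof of Proposition \ref{inf}]
Take a diagram of type (IIIc) with $p=0$ and with two consecutive spheres of class $F$. Make two insertions along these spheres. Between their levels we then have $n=2$, and both spheres have the class $F-E_1-E_2$. We may take $d_2$ as small as we like without changing $w,h,d_1$ there. Let $M$ realize this diagram, and let $X$ be a reduced space between the two levels. The gradient flow gives embedded spheres $Z_1,Z_2\subset X$, well defined up to isotopy.

Let $G=H_1(X)\cong\Z^{2g}$, written multiplicatively, and pass to the cover of $X$ with group $G$. There the spherical classes form the module $\Z F\oplus\Z[G]E_1\oplus\Z[G]E_2$, and $F$ is orthogonal to all of them. A lift of $Z_i$ has the form $F-x_iE_1-y_iE_2$, where the coefficients of $x_i$ and of $y_i$ each add up to 1. The lift has square $-2$, so $x_i,y_i\in G$.

Hence the $\Z[G]$-valued intersection number of $Z_1$ and $Z_2$ is $-(1+\gamma)$, up to conjugation and multiplication by an element of $G$, where $\gamma=x_1^{-1}y_1x_2y_2^{-1}$. The divisibility of $\gamma$ in $G$ is thus invariant under equivariant symplectomorphisms.

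By (F1), $X$ is the blow-up along a ball of size $d_2$ of a manifold which does not depend on $d_2$. Fix loops in that manifold which generate $G$. If $d_2$ is small, a Hamiltonian isotopy can carry the ball around any one of these loops and end with the identity on the ball. This gives a symplectomorphism of $X$ which is trivial on homology. A suitable lift of it fixes $E_1$ and multiplies $E_2$ by the class of the loop.

Cut $M$ at the level of $X$, and reglue by a product of these maps, as in the proof of Theorem \ref{diag}. The diagram does not change, while $\gamma$ is multiplied by an arbitrary element of $G$. So every divisibility occurs.
\end{proof}

\begin{thebibliography}{DLW}
\bibitem[C]{C} Y. Cho, \emph{Classification of six dimensional monotone symplectic manifolds admitting semifree circle actions}, arXiv:1912.13172.
\bibitem[CHS]{CHS} Y. Cho, T. Hwang and D. Y. Suh, \emph{Semifree Hamiltonian circle actions on 6-dimensional symplectic manifolds with non-isolated fixed point set}, arXiv:1005.0193.
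\bibitem[DL]{DL} J. G. Dorfmeister and T.-J. Li, \emph{The relative symplectic cone and $T^2$-fibrations}, J. Symplectic Geom. 8 (2010).
\bibitem[DLW]{DLW} J. G. Dorfmeister, T.-J. Li and W. Wu, \emph{Stability and existence of surfaces in symplectic 4-manifolds with $b^+=1$}, arXiv:1407.1089.
\bibitem[Go]{Go} E. Gonzalez, \emph{Classifying semi-free Hamiltonian $S^1$-manifolds}, arXiv:math/0502364.
\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Birational equivalence in the symplectic category}, Invent. Math. 97 (1989).
\bibitem[J]{J} P. E. Jupp, \emph{Classification of certain 6-manifolds}, Proc. Cambridge Philos. Soc. 73 (1973).
\bibitem[K]{K} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.
\bibitem[KK]{KK} Y. Karshon and L. Kessler, \emph{Distinguishing symplectic blowups of the complex projective plane}, arXiv:1407.5312.
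\bibitem[KT]{KT} Y. Karshon and S. Tolman, \emph{Complete invariants for Hamiltonian torus actions with two dimensional quotients}, J. Symplectic Geom. 2 (2003).
\bibitem[KW1]{KW1} L. Kessler and N. Wardenski, \emph{On isomorphisms of semi-free Hamiltonian $S^1$-manifolds and fixed point data}, arXiv:2505.14000.
\bibitem[KW2]{KW2} L. Kessler and N. Wardenski, \emph{On the equivariant cohomological rigidity of semi-free Hamiltonian circle actions}, arXiv:2509.04890.
\bibitem[L1]{L1} H. Li, \emph{Semi-free Hamiltonian circle actions on 6 dimensional symplectic manifolds}, arXiv:math/0210431.
\bibitem[L2]{L2} H. Li, \emph{On the construction of certain 6-dimensional symplectic manifolds with Hamiltonian circle actions}, arXiv:math/0312085.
\bibitem[L3]{L3} H. Li, \emph{$\pi_1$ of Hamiltonian $S^1$ manifolds}, Proc. Amer. Math. Soc. 131 (2003).
\bibitem[LL]{LL} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).
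\bibitem[M1]{M1} D. McDuff, \emph{The moment map for circle actions on symplectic manifolds}, J. Geom. Phys. 5 (1988).
\bibitem[M2]{M2} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990).
\bibitem[M3]{M3} D. McDuff, \emph{From symplectic deformation to isotopy}, in Topics in symplectic 4-manifolds, International Press, 1998.
\bibitem[M4]{M4} D. McDuff, \emph{Some 6-dimensional Hamiltonian $S^1$-manifolds}, J. Topol. 2 (2009).
\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.
\bibitem[TW1]{TW1} S. Tolman and J. Weitsman, \emph{On semifree symplectic circle actions with isolated fixed points}, Topology 39 (2000).
\bibitem[TW2]{TW2} S. Tolman and J. Weitsman, \emph{The cohomology rings of symplectic quotients}, Comm. Anal. Geom. 11 (2003).
\bibitem[W]{W} C. T. C. Wall, \emph{Classification problems in differential topology V. On certain 6-manifolds}, Invent. Math. 1 (1966).
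\bibitem[Z]{Z} W. Zhang, \emph{The curve cone of almost complex 4-manifolds}, Proc. London Math. Soc. 115 (2017).
\end{thebibliography}

\end{document}
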